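\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{eg}{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Ab}{\bar A}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Sp}{\mathcal S}
\newcommand{\N}{\mathcal N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\res}{\lambda{\downarrow}_\sigma}

\begin{document}

\title[Faithfulness and cellularity of covers]{Faithfulness and cellularity of \\ quasi-hereditary covers of diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact degree of faithfulness of the Schur algebras of the Brauer, walled Brauer, and partition algebras, and show that no other cover lifting the cell modules does better. We also determine when these Schur algebras are cellular, which corrects a statement in the literature. The characteristic and the parameter are arbitrary, apart from three algebras of dimension at most three.
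\end{abstract}
\maketitle

\section*{Introduction}

The classical Schur algebra is a quasi-hereditary cover of the symmetric group. Rouquier, \cite{R}, measures the quality of a cover by the range of degrees in which the Schur functor preserves extensions between standardly filtered modules. In characteristic $p$ the classical cover is $(p-3)$-faithful, by Kleshchev--Nakano and Hemmer--Nakano, \cite{KN,HN}. Fang and Koenig, \cite{FK}, showed that this is sharp, and Cruz, \cite{C}, has treated regular ground rings.

For diagram algebras, the results we know of stop at $\Ext^1$. Hartmann and Paget, \cite{HP}, introduced permutation modules for the Brauer algebra, and 1-faithful covers of cellularly stratified algebras were constructed abstractly in \cite{HHKP}. Henke and Koenig, \cite{HK}, proved that the endomorphism algebra of the permutation modules of the Brauer algebra is quasi-hereditary, and is 1-faithful for $p\neq2,3$. Bowman, \cite{B}, considered the corresponding algebra $S(A)$ when $A$ is a Brauer, walled Brauer, or partition algebra. His main theorem states that $S(A)$ is cellular, and he deduces that it is a quasi-hereditary cover which is 1-faithful for $p>3$. Paul, \cite{P}, studied the permutation modules of the partition algebra in sufficiently large characteristic.

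In this paper we compute the degree of faithfulness for all three families. Suppose that $A$ has parameter $\delta$ and $\ell+1$ layers, and that $\Sigma_h$ is the largest symmetric group occurring in these layers. If $0<p\leq h$ and $\delta\neq0$, then $S(A)$ is $(p-3)$-faithful and is not $(p-2)$-faithful. We also treat the degenerate algebras, for which $\delta=0$ and one layer has no through-lines. For these the degree is $\min(p-3,\ell-2)$, where the first term is omitted if $p=0$ or $p>h$. No other cover lifting the cell modules does better. Over a discrete valuation ring of characteristic zero, with non-zero parameter, the degree rises by exactly one.

The cellularity statement of \cite{B} turns out to be false in general. We show that $S(A)$ fails to be cellular, for any cell datum, precisely when $0<p\leq\ell$ and $\delta\in\mathbb F_p$, or when $p=2$ and $A=B_3(0)$. In these cases, if $p\neq3$, no cellular cover lifting the cell modules is even 0-faithful. We therefore give a proof of quasi-heredity which uses no anti-involution. It retains the modified tableaux of \cite{B}.

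The higher extension groups are controlled by one observation. Induction from a Young subgroup to $A$ is not exact, but its failure is measured by the homology of stabilisers of diagrams, and this vanishes in positive degrees below $2p-3$. The main theorem is stated and proved in Section \ref{main}.

\section{Diagram algebras}

Let $K$ be a field of characteristic $p\geq0$ and let $\delta\in K$. Throughout, $A$ is the Brauer algebra $B_r(\delta)$, the walled Brauer algebra $BW_{r,s}(\delta)$, or the partition algebra $P_r(\delta)$, with $r,s\geq1$. Modules are left modules and module homomorphisms are composed from left to right.

\subsection{Definitions}\label{defs}
As in \cite{SS}, we allow the two rows of a diagram to have different lengths. A \emph{level} is an integer $n\geq0$, except in the walled case, where it is a pair $n=(a,b)$ counting the vertices on each side of the wall. In that case $\Sigma_n$ means $\Sigma_a\times\Sigma_b$, and partitions, tableaux and dominance are understood componentwise.

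Let $D(m,n)$ be the set of diagrams with northern row of level $m$ and southern row of level $n$. In the three cases these are the perfect matchings, the perfect matchings in which precisely the horizontal edges cross the wall, and all set partitions. The parts of a diagram are its \emph{blocks}. Diagrams multiply by concatenation, each closed component being replaced by $\delta$. We write $d^*$ for the reflection of $d$ and $d\otimes d'$ for juxtaposition. We attach the following data to $A$.
\[
\begin{array}{c|cccc}
A& t& w&\ell&h\\ \hline
B_r(\delta)& r&2&\lfloor r/2\rfloor&r\\
BW_{r,s}(\delta)&(r,s)&(1,1)&\min(r,s)&\max(r,s)\\
P_r(\delta)&r&1&r&r
\end{array}
\]
Put $\N=\{t,t-w,\dots,t-\ell w\}$ and $\Ab=\bigoplus_{m,n\in\N}KD(m,n)$. If $1_n$ is the identity diagram of level $n$, then $A=1_t\Ab1_t$.

Call $A$ \emph{degenerate} if $\delta=0$ and $0\in\N$. For $0\neq n\in\N$, the diagram $1_n$ factors through level $t$ without closed components. If $0\in\N$, then $\delta^\ell1_0$ also factors through level $t$. Hence $A$ is Morita equivalent to $\Ab$ unless it is degenerate, in which case $\Ab/\Ab1_t\Ab=K$. \emph{We exclude throughout the degenerate algebras with $\ell=1$, namely $B_2(0)$, $BW_{1,1}(0)$ and $P_1(0)$.}

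\subsection{Globalisation}
A block is \emph{propagating} if it meets both rows. Let $U(n,k)\subseteq D(n,k)$ consist of the diagrams in which the southern vertices lie in distinct propagating blocks. The group $\Sigma_k$ acts freely on the right of $U(n,k)$. Every diagram has the form $uv^*$ with $u\in U(m,k)$ and $v\in U(n,k)$, where $k$ is unique and $(u,v)$ is unique up to the diagonal action of $\Sigma_k$.

Let $J_k=\sum_{j\leq k}\Ab1_j\Ab$, and define $J_{<k}$ similarly. For a $\Sigma_k$-module $X$ put
\[
\G_kX=(\Ab/J_{<k})1_k\otimes_{K\Sigma_k}X,\qquad\text{so that}\qquad 1_n\G_kX=\bigoplus_{u\in U(n,k)/\Sigma_k}u\otimes X .
\]
The functor $\G_k$ is exact and fully faithful.

Let $\Lambda$ be the set of partitions of the levels in $\N$. We write $\omega>\lambda$ if $\omega$ has lower level than $\lambda$, or has the same level and strictly dominates $\lambda$. For $\omega$ of level $k$, let $M^\omega$ be the Young permutation module of $\Sigma_k$, let $\Sp(\omega)$ be its dual Specht quotient, and put $\Delta(\omega)=\G_k\Sp(\omega)$. The modules $1_t\Delta(\omega)$ are the cell modules of $A$.

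\subsection{Permutation modules}\label{perm}
For $\lambda\in\Lambda$ of level $n$, put $M(\lambda)=\Ab1_n\otimes_{K\Sigma_\lambda}K$. This module has a basis of right $\Sigma_\lambda$-orbits of diagrams, and
\[
\Hom_{\Ab}(M(\lambda),N)=(1_nN)^{\Sigma_\lambda}.
\]
The $1_tM(\lambda)$ are the permutation modules of \cite{HP,B}. Let $M=\bigoplus_{\lambda\in\Lambda}M(\lambda)$ and
\[
S(A)=\End_A(1_tM),\qquad S=\End_{\Ab}(M).
\]
These algebras coincide if $A$ is not degenerate, and we shall see that they always do. Let $e_\lambda\in S$ be the projection onto $M(\lambda)$, and let $e=\sum_{n\in\N}e_{(1^n)}$. Then $eSe=\Ab$ and $eS=M$.

\section{Quasi-hereditary covers}

This section collects three general lemmas. The first two are standard (see \cite{R} and \cite{APT}).

\subsection{Faithfulness}\label{faith}
Let $R$ be a quasi-hereditary algebra with standard, costandard and simple modules $W(\omega)$, $\nabla(\omega)$ and $L(\omega)$. Let $P$ be projective, $B=\End_R(P)$, and $F=\Hom_R(P,-)$. Then $R$ is a \emph{cover} of $B$ if $F$ is fully faithful on projective modules. The cover is \emph{$i$-faithful} if
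\[
F:\Ext^j_R(X,N)\longrightarrow\Ext^j_B(FX,FN)
\]
is bijective for all $j\leq i$ and all standardly filtered $X$ and $N$. The supremum of such $i\geq-1$ is the \emph{degree of faithfulness}, also called the Hemmer--Nakano dimension.

\begin{lem}
Let $i\geq0$. The cover is $i$-faithful if and only if, for every $\omega$, the natural map $W(\omega)\to\Hom_B(FR,FW(\omega))$ is bijective and $\Ext^j_B(FR,FW(\omega))=0$ for $1\leq j\leq i$.
\end{lem}

\begin{proof}
Necessity is the case $X=R$. Conversely, both conditions pass from standard modules to every standardly filtered $N$. If $P_\bullet$ is a projective resolution of $X$, they show that $\Hom_R(P_\bullet,N)=\Hom_B(FP_\bullet,FN)$, and that this complex computes $\Ext^j_B(FX,FN)$ for $j\leq i$.
\end{proof}

If the cover is 1-faithful, then filtrations by the $FW(\omega)$ lift step by step. So $F$ is an equivalence of exact categories from the standardly filtered modules to the modules filtered by the $FW(\omega)$. In particular, multiplicities in such filtrations are well defined.

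We say that a cover of $A$ \emph{lifts the cell modules} if its standard modules are indexed by $\Lambda$, with any order, and $FW(\omega)\simeq1_t\Delta(\omega)$ for all $\omega$.

\subsection{Truncation}\label{trunc}
\begin{lem}
Let $\epsilon$ be an idempotent of a finite dimensional algebra $B$, and let $N$ be a $B$-module. Let $q$ be the least degree in which $\Ext^q_B(L,N)\neq0$ for some simple module $L$ with $\epsilon L=0$, and suppose $1\leq q\leq\infty$. Then $\Ext^j_B(X,N)\to\Ext^j_{\epsilon B\epsilon}(\epsilon X,\epsilon N)$ is bijective for all $X$ and all $j\leq q-2$. If $q$ is finite, this map is not surjective for $X=B$ and $j=q-1$.
\end{lem}

\begin{proof}
Take a minimal injective resolution $I^\bullet$ of $N$, with cosyzygies $Z^j\subseteq I^j$. For $j<q$, no simple submodule of $I^j$ is killed by $\epsilon$. Hence $\epsilon I^j$ is injective and $\Hom_B(X,I^j)=\Hom_{\epsilon B\epsilon}(\epsilon X,\epsilon I^j)$. This proves the first claim.

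For $X=B$ and $j=q-1$, the two spaces of coboundaries agree. The two spaces of cocycles are $Z^{q-1}$ and $\{z\in I^{q-1}:\epsilon Bz\subseteq Z^{q-1}\}$. Their quotient is the largest submodule of $Z^q$ killed by $\epsilon$, which is non-zero.
\end{proof}

\subsection{A test for projectivity}\label{test}
\begin{lem}
Suppose that $W(\omega)$ and $\nabla(\omega)$ have the same composition factors for every $\omega$. Let $X$ be standardly filtered, with $\dim\Hom_R(X,W(\omega))=\dim\Hom_R(X,\nabla(\omega))$ for every $\omega$. Then $X$ is projective.
\end{lem}

\begin{proof}
Assume inductively that $\Ext^1_R(X,L(\nu))=0$ for all $\nu<\omega$. The modules $\operatorname{rad}W(\omega)$ and $\nabla(\omega)/L(\omega)$ have the same composition factors, all of this form. So $\Hom_R(X,-)$ has the same dimension on both, and $\Ext^1_R(X,\operatorname{rad}W(\omega))=0$. Since also $\Ext^1_R(X,\nabla(\omega))=0$, the two long exact sequences give
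\[
\dim\Ext^1_R(X,L(\omega))=\dim\Hom_R(X,W(\omega))-\dim\Hom_R(X,\nabla(\omega))=0.\qedhere
\]
\end{proof}

\section{The classical Schur algebra}

We recall what we need about symmetric groups. Here $\lambda,\mu,\nu,\omega$ are partitions of one level $k$. The statements for a product of two symmetric groups follow by taking tensor products.

\subsection{Semistandard homomorphisms}\label{classical}
To each semistandard $\omega$-tableau $\mathfrak s$ of type $\lambda$ one attaches maps $\alpha_{\mathfrak s}:M^\lambda\to M^\omega$ and $\beta_{\mathfrak s}:M^\omega\to M^\lambda$, both equal to the identity if $\lambda=\omega$. They have the following properties (see \cite{DJM} and \cite[Section 13]{J}).
\begin{itemize}
\item[(S1)] The composites $\alpha_{\mathfrak s}\beta_{\mathfrak t}$, where $\mathfrak s$ and $\mathfrak t$ have the same shape and have types $\lambda$ and $\mu$, form a basis of $\Hom_{\Sigma_k}(M^\lambda,M^\mu)$.
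\item[(S2)] $\Sp(\omega)$ is the quotient of $M^\omega$ by the images of all maps $M^\nu\to M^\omega$ with $\nu\rhd\omega$.
\item[(S3)] The maps $M^\lambda\to\Sp(\omega)$ induced by the $\alpha_{\mathfrak s}$ are linearly independent. If $p\neq2$, they span $\Hom_{\Sigma_k}(M^\lambda,\Sp(\omega))$.
\end{itemize}
Statements (S1) and (S2) hold over any commutative ring.

\subsection{Cohomology}\label{coh}
Let $p>2$. The $(p-3)$-faithfulness of the classical cover, \cite{KN,HN,FK}, gives
\begin{itemize}
\item[(S4)] $\Ext^i_{\Sigma_k}(M^\lambda,\Sp(\omega))=0$ for $1\leq i\leq p-3$.
\end{itemize}
The action of $\mathbb F_p^\times$ on $H^*(\mathbb Z/p,K)$ shows that $H^{p-2}(\Sigma_p,\mathrm{sgn})\neq0$, and that $H=\Sigma_p$ satisfies
\[
H^j(H,K)=0\quad\text{for }0<j<2p-3.\tag{$\dagger$}
\]
By the Lyndon--Hochschild--Serre spectral sequence, $(\dagger)$ is preserved by group extensions. Every symmetric group has a subgroup of index prime to $p$ which is a product of iterated wreath products of $\Sigma_p$. Hence $(\dagger)$ holds for all symmetric groups, and for all groups built from them by extensions.

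\section{Bases of the covers}\label{bases}

The combinatorics in this section comes from \cite{HP,B}. For the Brauer algebra, quasi-heredity is due to \cite{HK}.

\subsection{Modified tableaux}\label{tab}
Let $\lambda\in\Lambda$ have level $n$. Colour a row of level $n$ according to the parts of $\lambda$. The \emph{content} of a block is the multiset of colours of its vertices in this row.

\begin{lem}
\emph{(i)} If $\Sigma_\lambda$ acts on one row, then the stabiliser of any diagram is an extension of a product of symmetric groups by a product of symmetric groups.

\emph{(ii)} For $u\in U(n,k)$, the stabiliser in $\Sigma_k$ of the orbit $\Sigma_\lambda u$ is conjugate to a Young subgroup.
\end{lem}

\begin{proof}
(i) The stabiliser fixes each block which meets the other row, and induces every content-preserving permutation of the remaining blocks. The kernel of this action consists of all permutations which preserve each block and each colour.

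(ii) List the propagating blocks in the order of their southern vertices. The orbit $\Sigma_\lambda u$ is determined by the resulting sequence of contents, together with the multiset of contents of the other blocks. Its stabiliser in $\Sigma_k$ is therefore the stabiliser of this sequence.
\end{proof}

Let $Q_k(\lambda)$ be the permutation module of $\Sigma_k$ on $\Sigma_\lambda\backslash U(n,k)$, where $g$ acts as right multiplication by $g^{-1}$. By (ii) we may fix a decomposition
\[
Q_k(\lambda)=\bigoplus_{\sigma\in\Sigma_\lambda\backslash U(n,k)/\Sigma_k}M^{\res},
\]
in which each $\res$ is a partition of $k$. Note that $Q_n(\lambda)=M^\lambda$, and that $Q_k(\lambda)=0$ for $k>n$.

For $\omega$ of level $k$, let $T(\omega,\lambda)$ be the set of pairs $\sS=(\sigma,\mathfrak s)$, where $\mathfrak s$ is a semistandard $\omega$-tableau of type $\res$. These are the \emph{semistandard modified tableaux} of shape $\omega$ and type $\lambda$. The set $T(\omega,\lambda)$ is empty unless $\omega\geq\lambda$, and $T(\omega,\omega)$ has one element.

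\subsection{Homomorphisms between permutation modules}\label{homs}
Put $I_k=\Hom_{\Ab}(M,J_kM)$, and define $I_{<k}$ similarly.

\begin{lem}
\emph{(i)} $J_kM(\mu)/J_{<k}M(\mu)\simeq\G_kQ_k(\mu)$.

\emph{(ii)} $\Hom_{\Ab}(M(\lambda),\G_kX)\simeq\Hom_{\Sigma_k}(Q_k(\lambda),X)$, naturally in $X$.

\emph{(iii)} These induce isomorphisms $e_\lambda(I_k/I_{<k})e_\mu\to\Hom_{\Sigma_k}(Q_k(\lambda),Q_k(\mu))$, written $\varphi\mapsto\bar\varphi$. If $\omega$ has level $k$, $x\in e_\lambda Se_\omega$ and $y\in e_\omega Se_\mu$, then $x,y\in I_k$ and $\overline{xy}=\bar x\,\bar y$.
\end{lem}

\begin{proof}
Part (i) follows from the factorisation of diagrams as $uv^*$.

For (ii), the map $\theta\mapsto\sum_{u\in U(n,k)/\Sigma_k}u\otimes\theta(u)$ identifies $1_n\G_kX$ with the functions $\theta:U(n,k)\to X$ satisfying $\theta(ug)=g^{-1}\theta(u)$. The $\Sigma_\lambda$-invariant elements correspond to the functions which are constant on $\Sigma_\lambda$-orbits.

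For (iii), the group $\Sigma_\lambda$ permutes the basis of $1_nM(\mu)$ and preserves the number of propagating blocks. The filtration of $1_nM(\mu)$ therefore splits over $\Sigma_\lambda$, and taking invariants gives the isomorphism. As $M(\omega)=J_kM(\omega)$, both $x$ and $y$ lie in $I_k$. Evaluating at the generator of $M(\omega)$ shows that $y$ induces the map $\G_k\bar y:\G_kM^\omega\to\G_kQ_k(\mu)$. Now apply the naturality in (ii).
\end{proof}

\subsection{A semistandard basis}\label{basis}
For $\sS=(\sigma,\mathfrak s)\in T(\omega,\lambda)$, choose $x_\sS\in e_\lambda Se_\omega$ and $y_\sS\in e_\omega Se_\lambda$ such that
\[
\bar x_\sS:\ Q_k(\lambda)\twoheadrightarrow M^{\res}\xrightarrow{\alpha_{\mathfrak s}}M^\omega,
\qquad
\bar y_\sS:\ M^\omega\xrightarrow{\beta_{\mathfrak s}}M^{\res}\hookrightarrow Q_k(\lambda).
\]
If $\lambda=\omega$, take $x_\sS=y_\sS=e_\omega$. Let $S^{>\omega}$ be the ideal generated by the $e_\nu$ with $\nu>\omega$. We obtain a based quasi-hereditary algebra in the sense of \cite{BS}.

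\begin{prop}
The products $x_\sS y_\sT$, where $\sS$ and $\sT$ have the same shape, form a basis of $S$. The algebra $S$ is a quasi-hereditary cover of $\Ab$, with standard modules $W(\omega)=(S/S^{>\omega})e_\omega$. Moreover:
\begin{itemize}
\item $eW(\omega)\simeq\Delta(\omega)$;
\item the natural map $W(\omega)\to\Hom_{\Ab}(M,\Delta(\omega))$ is injective, and is bijective if $p\neq2$;
\item $W(\omega)$ and $\nabla(\omega)$ have the same composition factors.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{homs} and (S1), the products whose shape has level $k$ give a basis of $I_k/I_{<k}$. So all the products together form a basis of $S$.

A basis element in $Se_\omega$ is either an $x_\sS$ of shape $\omega$, or has shape greater than $\omega$ and lies in $S^{>\omega}$. The analogous statement holds for $e_\omega S$. By downward induction, $S^{>\omega}$ is spanned by the basis elements of shape greater than $\omega$. Modulo this ideal, $Se_\omega$ has basis $\{x_\sS\}$, $e_\omega S$ has basis $\{y_\sT\}$, $e_\omega Se_\omega=K$, and multiplication $Se_\omega\otimes_Ke_\omega S\to Se_\omega S$ is bijective. Any total order refining $\leq$ therefore gives a heredity chain, with the stated standard modules. Since $eS=M$, the algebra $S$ is a cover of $\Ab$.

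Let $\omega$ have level $k$. The module $eW(\omega)$ is the quotient of $M(\omega)$ by the images of all maps $M(\nu)\to M(\omega)$ with $\nu>\omega$. The $\nu$ of lower level contribute exactly $J_{<k}M(\omega)$, and the quotient by this submodule is $\G_kM^\omega$. The $\nu$ of level $k$ contribute the images of $\G_k\beta$ for all $\beta:M^\nu\to M^\omega$. So $eW(\omega)\simeq\Delta(\omega)$ by (S2).

Under Lemma \ref{homs}(ii), the natural map sends $x_\sS$ to the map $Q_k(\lambda)\to\Sp(\omega)$ induced by $\bar x_\sS$. The second claim now follows from (S3).

Finally, $\dim e_\lambda W(\omega)=|T(\omega,\lambda)|=\dim e_\lambda\nabla(\omega)$. The matrix $(\dim e_\lambda L(\omega))$ is unitriangular, so these dimensions determine the composition factors.
\end{proof}

\section{Higher extensions}

We compute the faithfulness of $S$ over $\Ab$, and then the further loss on passing to $A$.

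\subsection{Extensions of permutation modules}\label{ext}
\begin{prop}
Let $p>2$. For every $\Sigma_k$-module $X$ and $0\leq i\leq2p-4$,
\[
\Ext^i_{\Ab}(M(\lambda),\G_kX)\simeq\Ext^i_{\Sigma_k}(Q_k(\lambda),X).
\]
\end{prop}

\begin{proof}
Let $\lambda$ have level $n$, and let $P_\bullet$ be a free resolution of the trivial $\Sigma_\lambda$-module. Then $\Ab1_n\otimes_{K\Sigma_\lambda}P_\bullet$ is a complex of projective $\Ab$-modules with zeroth homology $M(\lambda)$. Its $j$th homology is the sum of the groups $H_j(\operatorname{Stab}_{\Sigma_\lambda}(d),K)$, over orbit representatives $d$ of the diagrams in $\Ab1_n$. By Lemma \ref{tab}(i) and $(\dagger)$, this vanishes for $0<j<2p-3$. The terms of degree at most $2p-3$ therefore begin a projective resolution of $M(\lambda)$. Hence
\[
\Ext^i_{\Ab}(M(\lambda),\G_kX)\simeq H^i(\Sigma_\lambda,1_n\G_kX)\qquad(i\leq2p-4).
\]

The group $\Sigma_\lambda$ permutes the summands $u\otimes X$ of $1_n\G_kX$, and the orbits are indexed by the double cosets $\sigma$. Let $H_\sigma$ be the stabiliser of a summand $u\otimes X$ in the orbit $\sigma$. It acts on $X$ through the homomorphism $\pi:H_\sigma\to\Sigma_k$ defined by $gu=u\pi(g)$. The image of $\pi$ is the stabiliser of $\Sigma_\lambda u$, which is conjugate to $\Sigma_{\res}$. The kernel of $\pi$ is the stabiliser of $u$, which satisfies $(\dagger)$ and acts trivially on $X$. For $i\leq2p-4$, Shapiro's lemma and the Lyndon--Hochschild--Serre spectral sequence give
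\[
H^i(\Sigma_\lambda,1_n\G_kX)\simeq\bigoplus_\sigma H^i(H_\sigma,X)\simeq\bigoplus_\sigma H^i(\Sigma_{\res},X)\simeq\Ext^i_{\Sigma_k}(Q_k(\lambda),X).\qedhere
\]
\end{proof}

\begin{cor}
As a cover of $\Ab$, the algebra $S$ has degree of faithfulness $p-3$ if $0<p\leq h$, and $\infty$ otherwise.
\end{cor}

\begin{proof}
If $p=0$ or $p>h$, then $M$ is a projective generator. So let $0<p\leq h$. For $p>2$, Propositions \ref{basis} and \ref{ext} and (S4) verify the conditions of Lemma \ref{faith} with $i=p-3$. For $p=2$ the lower bound is vacuous.

For the upper bound, let $\lambda$ have level $t$, one part equal to $p$, and all other parts equal to $1$. Then
\[
\Ext^{p-2}_{\Ab}(M(\lambda),\Delta(1^t))\simeq H^{p-2}(\Sigma_p,\mathrm{sgn})\neq0,
\]
where for $p=2$ we use Lemma \ref{homs}(ii). On the other hand $e_\lambda W(1^t)=0$. By Lemma \ref{faith}, the cover is not $(p-2)$-faithful.
\end{proof}

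\subsection{The degenerate case}\label{deg}
Suppose that $A$ is degenerate, so that $\delta=0$ and $t=\ell w$. The only simple $\Ab$-module killed by $1_t$ is the one-dimensional module $L$ concentrated in level $0$.

\begin{prop}
We have $\Ext^i_{\Ab}(L,\G_kX)=0$ for all $i<\ell$, all $k\in\N$ and all $X$. For some $\omega\in\Lambda$, we have $\Ext^\ell_{\Ab}(L,\Delta(\omega))\neq0$.
\end{prop}

\begin{proof}
Let $\AAA=\bigoplus KD(m,n)$, where $m$ and $n$ run over all non-negative multiples of $w$. The modules $L$ and $\G_kX$ are defined over this locally unital algebra in the same way. We recover the $\Ab$-modules by discarding the levels above $t$.

\emph{Step 1: a Koszul resolution.} For $u\in D(n,0)$, let $V_u$ be the vector space with basis the blocks of $u$. Define $C_j$ by
\[
1_nC_j=\bigoplus_{u\in D(n,0)}{\textstyle\bigwedge^j}V_u .
\]
A diagram $d$ acts on the summand $u$ as zero if concatenating $d$ with $u$ creates a closed component. Otherwise it acts by the map which sends each block of $u$ to the block of $du$ that absorbs it. As $\delta=0$, this defines an $\AAA$-module.

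Contraction with the linear form which is $1$ on every block gives $\AAA$-linear maps $C_j\to C_{j-1}$. The resulting complex is exact in each non-zero level, because $V_u\neq0$ there. So $C_\bullet$ is a resolution of $L$.

The module $C_j$ vanishes below level $jw$. Putting $X_j=1_{jw}C_j$, we obtain a map $\G_{jw}X_j\to C_j$. Both sides have bases indexed by the diagrams $u$ with $j$ marked blocks, and the map matches these bases up to sign. Thus $C_j\simeq\G_{jw}X_j$.

\emph{Step 2: comparison of $\Ab$ with $\AAA$.} Consider the modules having a finite filtration with sections $\G_jY$, $j\leq k$. These include $\AAA1_n$ for $n\leq k$. Each $\G_jY$ is a quotient of a sum of copies of $\AAA1_j$ with kernel of the same kind. By the horseshoe lemma and iteration, every such module has a resolution by sums of the projective modules $\AAA1_n$ with $n\leq k$.

Apply this to each $C_j$ and take iterated mapping cones. We obtain a projective resolution of $L$ whose $i$th term is a sum of modules $\AAA1_n$ with $n\leq iw$. After truncation, its terms of degree at most $\ell$ are projective over $\Ab$. Hence
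\[
\Ext^i_{\Ab}(L,\G_kX)\simeq\Ext^i_{\AAA}(L,\G_kX)\qquad(i<\ell).
\]

\emph{Step 3: vanishing over $\AAA$.} We use a shift functor, as in the theory of FI-modules \cite{CEFN}. Define $EN$ by $1_nEN=1_{n+w}N$, with $d$ acting as $d\otimes1_w$. The functor $E$ is exact. It is adjoint to itself, because $w$ is a self-dual object of the diagram category. Since $EL=0$, we have $\Ext^*_{\AAA}(L,EN)=0$ for every $N$.

Let $c\in D(w,0)$ be the diagram with one block. Multiplication by the diagrams $1_n\otimes c$ defines a homomorphism $N\to EN$. Put $N_0=\G_kX$, and let $N_{j+1}$ be the cokernel of $N_j\to EN_j$. By induction, $1_nN_j$ is the direct sum of the spaces $u\otimes X$ over those $u\in U(n+jw,k)/\Sigma_k$ in which none of the $j$ added groups of vertices forms a non-propagating block. The map $N_j\to EN_j$ inserts a new block $c$. It sends distinct summands isomorphically onto distinct summands, and so is injective. Dimension shifting now gives
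\[
\Ext^i_{\AAA}(L,N_0)\simeq\Hom_{\AAA}(L,N_i)\subseteq\Hom_{\AAA}(L,EN_i)=0 .
\]
Together with Step 2, this proves the first claim.

\emph{Step 4: non-vanishing.} Over $\Ab$, the resolution $C_\bullet$ ends with $C_\ell$, and $\G_tX$ is concentrated in level $t$. For $j<\ell$, the projective resolution of $C_j$ from Step 2 is generated in levels below $t$. So $\Ext^*_{\Ab}(C_j,\G_tX)=0$ for $j<\ell$, and
\[
\Ext^\ell_{\Ab}(L,\G_tX)\simeq\Hom_{\Sigma_t}(X_\ell,X).
\]
The non-zero module $X_\ell$ embeds in a free $K\Sigma_t$-module, which is filtered by dual Specht modules. It therefore has a non-zero map to some $\Sp(\omega)$.
\end{proof}

For the partition algebra in characteristic zero, this proposition can also be read off from Martin's description of the blocks, \cite{M}.

\section{Cellularity}

We call $A$ \emph{obstructed} if $0<p\leq\ell$ and $\delta\in\mathbb F_p$, or if $p=2$ and $A=B_3(0)$.

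\subsection{An obstruction}\label{obs}
\begin{prop}
If $A$ is obstructed, then no algebra Morita equivalent to $S$ is cellular.
\end{prop}

\begin{proof}
Each simple module of a cellular algebra is self-dual with respect to the anti-involution, \cite{GL}. The anti-involution therefore fixes every maximal ideal. It then fixes every idempotent ideal, since such an ideal is determined by the maximal ideals containing it. Consequently, an idempotent ideal of a cellular algebra has zero left annihilator if and only if it has zero right annihilator. This property is Morita invariant.

The right annihilator of $SeS$ is zero, because $S$ acts faithfully on $eS=M$. It is thus enough to find $0\neq\varphi\in S$ with $\varphi Se=0$.

Suppose first that $p\leq\ell$ and $\delta\in\mathbb F_p$. Let $\mu$ have level $t$, with two parts equal to $p$ in the Brauer case, one on each side of the wall in the walled case, and one in the partition case. Let all its other parts be $1$. Let $Z$ be the set of vertices in the parts of size $p$, and let $g\in\Sigma_\mu$ act as a $p$-cycle on each of these parts. Put $k=t-pw$.

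We shall choose $z_0\in KD(0,pw)$ with $z_0g=z_0$, such that $z=z_0\otimes1_k$ has non-zero image in $M(\mu)$. This image defines $\varphi\in e_{(1^k)}Se_\mu$. Elements of $e_\mu Se$ correspond to $\Sigma_\mu$-invariant elements $y\in1_t\Ab$, and we must show that $zy=0$. A free $\langle g\rangle$-orbit of diagrams in $y$ contributes $p$ equal terms to $zy$. So only the diagrams fixed by $g$ matter.

\emph{Brauer and walled Brauer algebras.} In a $g$-fixed diagram, no vertex of $Z$ is joined to a vertex outside $Z$. The diagram is thus $c\otimes d'$, where $c$ is a $g$-fixed matching of $Z$. Label each of the two parts by $\mathbb Z/p$, so that $g$ adds $1$. Let $c_a$ join $i$ in the first part to $i+a$ in the second.

Except for the Brauer algebra with $p=2$, the $c_a$ are the only $g$-fixed matchings. For fixed $d'$, the diagrams $c_a\otimes d'$ lie in one $\Sigma_\mu$-orbit, and so have the same coefficient in $y$. Take $z_0=c_0^*$. Then
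\[
z_0\sum_ac_a=\delta^p+(p-1)\delta=\delta^p-\delta=0 .
\]
For the Brauer algebra with $p=2$ there is one more fixed matching $c'$, which joins the two vertices of each part. Take $z_0=c_0^*-c'^*$. Then $z_0(c_0+c_1)=\delta^2-\delta=0$ and $z_0c'=\delta-\delta^2=0$.

\emph{Partition algebras.} Let $c$ consist of $p$ singletons, let $c'$ be a single block, and take $z_0=c^*-c'^*$. In a $g$-fixed diagram $d$, either $Z$ lies in one block, or every vertex of $Z$ is a singleton block. In the first case the two terms of $zd$ cancel. In the second, $d=c\otimes d'$ and $zd=(\delta^p-\delta)d'=0$.

In each case, the diagrams occurring in $z$ lie in distinct $\Sigma_\mu$-orbits, so $\varphi\neq0$.

Finally, for $B_3(0)$ with $p=2$, take $\mu=(2,1)$, $g=(1\,2)$, $k=1$, and let $z_0$ be a single arc. Every $g$-fixed diagram joins the vertices $1$ and $2$, and so is killed by $z$.
\end{proof}

\begin{eg}
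For $P_2(1)$ in characteristic $2$, the element $z$ is the difference of the two set partitions of two points. It is non-zero in $M(2)$, but every homomorphism from $M(2)$ to a projective module kills it. The smallest obstructed algebras in characteristic $5$ are $B_{10}(\delta)$, $BW_{5,5}(\delta)$ and $P_5(\delta)$, with $\delta\in\mathbb F_5$.
\end{eg}

\begin{rmk}
The module $M(\mu)$ consists of the $\Sigma_\mu$-\emph{coinvariants} of a projective module. Reflection of diagrams identifies $\Hom_{\Ab}(M(\mu),\Ab)$ with the \emph{invariants}. The verification of the anti-involution in \cite[Section 7]{B} in effect identifies these two modules, and the proposition shows that this cannot always be done.
\end{rmk}

\subsection{Cellular bases}\label{cell}
\begin{prop}
If $A$ is not obstructed, then $S$ has an anti-involution $*$ which fixes every $e_\lambda$. The products $x_\sS x_\sT^*$, where $\sS$ and $\sT$ have the same shape, form a cellular basis of $S$.
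\end{prop}

\begin{proof}
Any such anti-involution preserves $S^{>\omega}$. Modulo this ideal, the $x_\sT^*$ of shape $\omega$ form a basis of $e_\omega S$. By the proof of Proposition \ref{basis}, the $x_\sS x_\sT^*$ form a basis of $S$ which satisfies the axioms of \cite{GL}. It remains to construct $*$.

\emph{Case 1: $p=0$ or $p>\ell$.} For each $\mu$, of level $m$ say, we shall find a $\Sigma_\mu$-bi-invariant element $\xi_\mu=\xi_\mu^*\in1_m\Ab1_m$ with the following property: the map $a\otimes1\mapsto a\xi_\mu$ is an isomorphism from $M(\mu)$ onto the right $\Sigma_\mu$-invariants of $\Ab1_m$. Given such elements, $e_\lambda Se_\mu$ is identified with $\xi_\lambda\Ab\cap\Ab\xi_\mu$. The idempotent $e_\mu$ corresponds to $\xi_\mu$, and the product of $a\xi_\mu$ with $\xi_\mu b$ is $a\xi_\mu b$. Reflection then gives the required anti-involution.

Try $\xi_\mu=\sum_{g\in\Sigma_\mu}g$. The map sends the orbit of a diagram to its orbit sum multiplied by the order of its stabiliser. This stabiliser embeds in $\Sigma_2\wr\Sigma_\ell$ in the Brauer case, and in $\Sigma_\ell$ otherwise. Its order is thus invertible, except possibly when $p=2$ and $A$ is $B_2(\delta)$ or $B_3(\delta)$.

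In view of Case 2 below, only $B_2(1)$ and $B_3(1)$ with $p=2$ remain. Let $k=t-2$, and let $c_{ij}\in U(t,k)$ be the diagram with arc $\{i,j\}$. For $\mu=(2)$, $(2,1)$ or $(3)$, add $uu^*$ to $\xi_\mu$, where $u$ is the sum over the $\Sigma_\mu$-orbit of $c_{12}$. The map is unchanged modulo $J_k$, where it is bijective. On $J_kM(\mu)$ it is obtained by applying $\G_k$ to its restriction to level $k$. That restriction sends $c_{12}^*$ to $u^*$, and for $\mu=(2,1)$ it sends $c_{13}^*$ to $c_{12}^*+c_{13}^*+c_{23}^*$. So it is bijective too.

\emph{Case 2: $p>0$ and $\delta\notin\mathbb F_p$.} We use the familiar Gram determinant argument. The layer $J_k/J_{<k}$ is a matrix ring over $K\Sigma_k$ with product twisted by a sandwich matrix. It has an identity if and only if this matrix is invertible. Equivalently, the matrix $\Gamma=(\langle u,v\rangle)$ is invertible, where $u,v\in\bigsqcup_nU(n,k)$ and $\langle u,v\rangle$ is the coefficient of $1_k$ in $u^*v$.

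Regard $\delta$ as an indeterminate, and let $\kappa(u)$ be the number of non-propagating blocks of $u$. Then $\langle u,u\rangle=\delta^{\kappa(u)}$. Any non-zero entry $\langle u,v\rangle$ is $\delta^a$ with $a\leq\min(\kappa(u),\kappa(v))$. If $a=\kappa(u)=\kappa(v)$, then $u$ and $v$ have the same non-propagating blocks, and $u^*v=\delta^a1_k$ forces $u=v$. So $2a<\kappa(u)+\kappa(v)$ off the diagonal, and $\det\Gamma$ is a monic polynomial in $\mathbb Z[\delta]$.

Over $\mathbb C$, the algebra $A$ is semisimple whenever $\delta\notin\mathbb Z$, by \cite{W}, \cite{CDDM} and \cite{MS} in the three cases. So is the Morita equivalent algebra $\Ab$, and every layer then has an identity. Thus all complex roots of $\det\Gamma$ are integers. It follows that $\det\Gamma$ is a product of factors $\delta-a$ with $a\in\mathbb Z$, and so is non-zero at our parameter.

Every layer therefore has an identity, and $\Ab$ is the direct product of its layers. By Lemma \ref{homs}(i),
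\[
S\simeq\prod_{k\in\N}\End_{\Sigma_k}\Big(\bigoplus_{\lambda\in\Lambda}Q_k(\lambda)\Big),
\]
with $e_\lambda$ corresponding to the projections onto the $Q_k(\lambda)$. Transposition with respect to the permutation bases is the required anti-involution.
\end{proof}

\section{Faithfulness and cellularity of the covers}\label{main}

We now assemble the results. Define $f=\min(f_1,f_2)$, where
\[
f_1=\begin{cases}p-3&\text{if }0<p\leq h,\\ \infty&\text{otherwise,}\end{cases}
\qquad
f_2=\begin{cases}\ell-2&\text{if $A$ is degenerate,}\\ \infty&\text{otherwise.}\end{cases}
\]

\begin{thm}
Let $A$ be a Brauer, walled Brauer, or partition algebra over any field, other than $B_2(0)$, $BW_{1,1}(0)$ and $P_1(0)$.
\begin{enumerate}
\item The algebra $S(A)$ is a quasi-hereditary cover of $A$ which lifts the cell modules. It has the basis $\{x_\sS y_\sT\}$, indexed by pairs of semistandard modified tableaux of the same shape.
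\item Its degree of faithfulness is exactly $f$.
\item If $f$ is finite, then no quasi-hereditary cover of $A$ which lifts the cell modules is $(f+1)$-faithful.
\item The algebra $S(A)$ fails to be cellular if and only if either $0<p\leq\ell$ and $\delta\in\mathbb F_p$, or $p=2$ and $A=B_3(0)$.
\item If $S(A)$ is not cellular and $p\neq3$, then no $0$-faithful quasi-hereditary cover of $A$ which lifts the cell modules is cellular.
\end{enumerate}
\end{thm}

\begin{proof}
(1) and (2). If $A$ is not degenerate, these are Proposition \ref{basis} and Corollary \ref{ext}. Suppose that $A$ is degenerate. By Proposition \ref{deg} and Lemma \ref{trunc}, the functor $N\mapsto1_tN$ is bijective on $\Ext^j_{\Ab}(X,N)$ whenever $j\leq f_2$ and $N$ is filtered by modules $\G_kY$. It is not surjective in degree $f_2+1$ for $X=\Ab$ and some $N=\Delta(\omega)$. As $f_2\geq0$, we may take $X=N=M$ to obtain $S=S(A)$, and (1) follows.

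The Schur functor $F$ is the composite of $N\mapsto eN$ and $N\mapsto1_tN$, so the cover is $f$-faithful. If $f_1<f_2$, then in degree $f_1+1$ the second functor is bijective and the first is not. If $f_2\leq f_1$, then in degree $f_2+1$ the composite is not surjective on the pair $(Se,W(\omega))$. This proves (2).

(3). Suppose that $S'$ is an $(f+1)$-faithful cover lifting the cell modules, with Schur functor $F'$.

Let $f\geq1$. We argue as in the uniqueness theorem of \cite{R}. The module $1_tM$ is cell filtered and has no non-split extensions by cell filtered modules. So $1_tM\simeq F'X'$, where $X'$ is standardly filtered and has no non-split extensions by standardly filtered modules. Hence $X'$ is projective, and $\Ext_A^{f+1}(1_tM,1_t\Delta(\omega))=0$ for all $\omega$. By Lemma \ref{faith}, $S(A)$ is $(f+1)$-faithful, contrary to (2).

Let $f=-1$. Then $p=2\leq h$. The trivial and sign modules of $\Sigma_t$ are isomorphic cell modules with different labels, so $F'$ cannot be fully faithful on standard modules.

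Let $f=0$. It suffices to find a module with two cell filtrations having different multiplicities. If $p=3\leq h$, then the $\Sigma_3$-module $\Sp(2,1)$ has composition factors $\Sp(3)$ and $\Sp(1^3)$. Induce it to $\Sigma_t$ and regard the result as an $A$-module. The branching rule, \cite{J}, gives two cell filtrations, and only one of them involves the label of the trivial module.

Otherwise $A$ is degenerate, $\ell=2$, and $K\Sigma_t$ is semisimple. The resolution in Proposition \ref{deg} gives an exact sequence
\[
0\to1_tC_2\to1_tC_1\to1_tC_0\to0 .
\]
Here $1_tC_0$ and $1_tC_1$ are cell modules, and $1_tC_2$ is a non-zero direct sum of cell modules. So $1_tC_1$ has cell filtrations of different lengths.

(4). This is Propositions \ref{obs} and \ref{cell}.

(5). If $p=2$, then $f=-1$ and (3) applies. Otherwise $5\leq p\leq\ell$, and so $f\geq2$. Let $S'$ be a cellular 0-faithful cover lifting the cell modules, with standard and costandard modules $W'(\omega)$ and $\nabla'(\omega)$. Its duality fixes the simple modules, so $W'(\omega)$ and $\nabla'(\omega)$ have the same dimension.

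Since $S$ is 1-faithful, $F'S'\simeq FX$ for a standardly filtered $S$-module $X$ with $(X:W(\omega))=(S':W'(\omega))$. Both covers are 0-faithful and split, so
\begin{align*}
\dim\Hom_S(X,W(\omega))&=\dim\Hom_A(F'S',1_t\Delta(\omega))=\dim W'(\omega)=\dim\nabla'(\omega)\\
&=(S':W'(\omega))=(X:W(\omega))=\dim\Hom_S(X,\nabla(\omega)).
\end{align*}
By Proposition \ref{basis} and Lemma \ref{test}, $X$ is projective. Now $\End_S(X)\simeq\End_A(F'S')\simeq S'$ has $|\Lambda|$ simple modules, so $X$ is a generator. Thus $S'$ is Morita equivalent to $S$, contrary to Proposition \ref{obs}.
\end{proof}

The deformation argument of \cite{R,C} gives the integral version. In particular, for a unit parameter the cover is 1-faithful over $\mathbb Z_3$ and 0-faithful over $\mathbb Z_2$.

\begin{cor}
Let $\mathcal O$ be a discrete valuation ring of characteristic zero with residue field $K$, and lift $\delta$ to a non-zero element of $\mathcal O$. The corresponding cover over $\mathcal O$ has degree of faithfulness exactly $f+1$.
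\end{cor}

\begin{proof}
The basis and heredity chain of Proposition \ref{basis}, the isomorphism $eW(\omega)\simeq\Delta(\omega)$, and Lemma \ref{faith} hold over $\mathcal O$ with the same proofs. The modules $M$, $W(\omega)$ and $\Delta(\omega)$ are free over $\mathcal O$ and commute with base change. Let $P_\bullet$ be a resolution of $1_tM$ by finitely generated projective modules. Consider the sum over $\omega$ of the complexes
\[
0\to W(\omega)\to\Hom_A(P_0,1_t\Delta(\omega))\to\Hom_A(P_1,1_t\Delta(\omega))\to\cdots,
\]
with $W(\omega)$ in degree $-1$. This is a complex of free $\mathcal O$-modules of finite rank.

By the theorem, it is acyclic over the field of fractions, so its cohomology is torsion. Over $K$, its first non-zero cohomology lies in degree $f+1$; when $f=-1$ we use the injectivity in Proposition \ref{basis}. By the universal coefficient theorem, its first non-zero cohomology over $\mathcal O$ lies in degree $f+2$. Now apply Lemma \ref{faith}.
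\end{proof}

\begin{rmk}
We do not know whether part (5) of the theorem holds for $p=3$. Nor do we know whether an obstructed algebra can have a cellular cover which lifts the cell modules but is not 0-faithful.
\end{rmk}

\end{document}
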